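# Finite-jet immersions of pseudospherical surfaces are rigid or come from the sine-Gordon equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahouadji, Kamran and Tenenblat asked which equations describing pseudospherical surfaces admit isometric immersions in ℝ³ whose second fundamental form depends on a finite jet of the solution. We answer this for all regular systems in two independent variables, of any order, with no ansatz on the associated 1-forms. Locally, on an open dense set, there are two possibilities. Either all solutions parametrize one fixed surface, or the equation submerses onto the sine-Gordon equation. In the second case the asymptotic lines are characteristics, and the equation has infinitely many local conservation laws and a Lax pair with a non-removable parameter. A scalar second-order equation of this kind is, after a reciprocal transformation, the sine-Gordon equation coupled to ordinary differential equations. We also give a necessary and sufficient condition for existence.

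## 1. Introduction

Following Chern and Tenenblat [CT], an equation for $u(x,t)$ describes pseudospherical surfaces if there are forms $\omega^i=f_{i1}dx+f_{i2}dt$, depending on a finite jet of $u$, that satisfy on solutions
$$d\omega^1=\omega^3\wedge\omega^2,\qquad d\omega^2=\omega^1\wedge\omega^3,\qquad d\omega^3=\omega^1\wedge\omega^2\ne0. \tag{1}$$
The metric $g=(\omega^1)^2+(\omega^2)^2$ then has curvature $-1$. A *finite-jet immersion* is a solution
$$II=a(\omega^1)^2+2b\,\omega^1\omega^2+c(\omega^2)^2$$
of the Gauss–Codazzi equations in which $a,b,c$ also depend on a finite jet of $u$.

The sine-Gordon equation has such an immersion. Kahouadji, Kamran and Tenenblat [KKT1] asked which other equations do. They settled two classes and left all others open.

**Previous results.**

- For the equations $u_t=F(u,u_x,u_{xx})$ and $u_{xt}=F(u,u_x)$ classified under the ansatz $f_{21}=\eta$, the coefficients $a,b,c$ are *universal*, meaning functions of $x,t$ only, except for sine-Gordon [KKT1].
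- Universality holds for evolution equations of any order with $f_{21}=\eta$ [KKT2, KKT3]. It also holds for certain classified families in conservation form [CO] and of Camassa–Holm type [CK, GS].
- The short pulse equation and some generalizations have non-universal immersions [CCT].

See [DR, §2.3] for a recent account. These results all start from explicit normal forms for the equation and for the $f_{ij}$.

**What is new.** Theorems A–C solve the local problem without normal forms. Theorem D applies them to evolution systems, to the Camassa–Holm, Degasperis–Procesi and Novikov equations, and to $u_{xt}=F$, in each case for *every* choice of the forms $\omega^i$.

In this generality universality is not the right notion. Sine-Gordon itself becomes universal if $u$ is taken as an independent variable. On the other hand, KdV has a structure for which $a,b,c$ depend on $u$, although every solution parametrizes the same pseudosphere (§6). The geometric question is whether the *surface* depends on the solution.

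## 2. Setting and results

All objects are real and smooth.

### Equations

Let $\Delta^i=0$ be a system of order $k$ for $u(x,t)\in\mathbb R^\ell$, with independent differentials $d\Delta^i$. For $n\ge k$, let $E_n$ be the subset of the $n$-jet space defined by the $\Delta^i$ and their total derivatives up to order $n-k$. Put $\mathcal E=\varprojlim E_n$.

A function on an open subset of $\mathcal E$ has *order $\le n$* if it is locally pulled back from $E_n$. All our functions locally have finite order. A *total vector field* is a combination of the total derivatives $D_x,D_t$ with such coefficients. We write $d_Hf=D_xf\,dx+D_tf\,dt$, and from now on $d$ is the ordinary differential on $\mathcal E$. A *conservation law* is a $d_H$-closed form $P\,dx+Q\,dt$.

The principal symbol is the matrix
$$\sigma(\zeta)=\Big(\sum_{|J|=k}\zeta^J\,\partial\Delta^i/\partial u^j_J\Big),\qquad \zeta=(\zeta_x,\zeta_t).$$
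A total vector $Z\neq0$ is *characteristic* if $\operatorname{rank}\sigma(\zeta)<\ell$ for the covectors $\zeta\ne0$ annihilating $Z$. We assume throughout that the system is *regular*:

- **(H1)** The $E_n$ are manifolds, $E_k\to\mathbb R^2$ is a submersion, and the maps $E_{n+1}\to E_n$ are surjective submersions.
- **(H2)** At each point some direction is noncharacteristic. Hence only finitely many directions are characteristic.
- **(H3)** A function with $d_Hf=0$ is locally constant.

These conditions hold locally for any $\ell$ equations in $\ell$ unknowns with $\det\sigma(\zeta)\not\equiv0$. In particular they hold for any scalar equation with nonzero symbol. Indeed, after a linear change of $(x,t)$ one can solve for $\partial_t^ku$. Then $x,t$ and the $\partial_x^i\partial_t^ju$ with $j<k$ are coordinates on $\mathcal E$, and $D_xf=0$ forces $f=f(t)$.

A *pseudospherical structure* is a triple of forms satisfying (1), with $d_H$ in place of $d$, on an open subset of $\mathcal E$. As in the papers above, the Gauss–Codazzi equations are also identities on $\mathcal E$. We do not require that (1) imply the equation.

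### Asymptotic data

The following is the classical Chebyshev property of asymptotic lines. Its proof involves no integration, so it works with total derivatives.

**Lemma 1.** *Locally, the finite-jet immersions of $g$ are exactly those obtained as follows. Take independent total vector fields $X,Y$ of unit length with $[X,Y]=0$. Let $\phi\in(0,\pi)$ be their angle and $\alpha,\beta$ the dual coframe, and put*
$$II=2\sin\phi\;\alpha\beta .$$
*The forms $\alpha,\beta$ are conservation laws, $g=\alpha^2+2\cos\phi\,\alpha\beta+\beta^2$, and $XY\phi=\sin\phi$.*

*Proof.* The Gauss equation says that there are unit asymptotic fields $X,Y$ with $II(X,Y)=\sin\phi$. Let $J$ be rotation by $\pi/2$ for the orientation $(X,Y)$. The shape operator is then given by $SX=JX$ and $SY=-JY$.

Write $\nabla_XY=pJY$, $\nabla_YX=qJX$ and $v=pY+qX$. Then $[X,Y]=-Sv$. The Codazzi equation $\nabla_X(SY)-\nabla_Y(SX)=S[X,Y]$ reads $v=-S^2v$. Since $S$ is symmetric and invertible, this is equivalent to $v=0$, and to $[X,Y]=0$.

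In that case $\nabla_YX=0$ and $\nabla_XX=-(X\phi)JX$. Hence $R(X,Y)X=(XY\phi)JX$, and $K=-1$ gives $XY\phi=\sin\phi$. ∎

For $j\geq 0$ put $\phi_j=X^j\phi$ and $\phi_{-j}=Y^j\phi$. On each solution there are coordinates $\xi,\eta$ with $d\xi=\alpha$ and $d\eta=\beta$. Passing to them is a *reciprocal transformation*, after which $\phi_{\xi\eta}=\sin\phi$. The numbers $(\phi_j)_{j\in\mathbb Z}$ are the free Taylor coefficients of this sine-Gordon solution. They determine the infinite jet of the surface up to congruence.

**Definition.** The immersion is *rigid* on an open set $V\subset\mathcal E$ if one of the following holds there, for some fixed function $\varphi$.

- **(R1)** $\phi=\varphi(s)$, where $s$ is a function on $V$ with $d_Hs=c_1\alpha+c_2\beta$ and $c_1,c_2$ are constants.
- **(R2)** $\phi=\varphi(\xi,\eta)$, where $\xi,\eta$ are functions on $V$ with $d_H\xi=\alpha$ and $d_H\eta=\beta$.

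It is *flexible* on $V$ if the $d\phi_j$, $j\in\mathbb Z$, are independent at every point and $(\phi_j):V\to\mathbb R^{\mathbb Z}$ is an open map.

In the rigid case the surface of every solution is locally congruent to a piece of one surface $\Sigma$, namely the one with angle $\varphi(c_1\xi+c_2\eta)$ or $\varphi(\xi,\eta)$. In (R1) we have $c_1c_2\varphi''=\sin\varphi$, so $c_1c_2\ne0$, and $\Sigma$ is helicoidal or rotational. In the flexible case the surfaces fill an open set of jets of all surfaces with $K=-1$.

### Results

**Theorem A (dichotomy).** *Every finite-jet immersion is either rigid or flexible near each point of an open dense subset of its domain.*

**Theorem B (flexible immersions).** *Suppose the immersion is flexible on $V$. Then $X$ and $Y$ are characteristic everywhere on $V$. Near each point of an open dense subset of $V$, the following also hold.*

1. *The equation has infinitely many conservation laws that are linearly independent modulo $d_H$-exact forms.*

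2. *For each $\lambda>0$ the forms*
$$\omega^1=\lambda^{-1}\sin\phi\,\beta,\qquad \omega^2=\lambda\alpha+\lambda^{-1}\cos\phi\,\beta,\qquad\omega^3=\phi_1\alpha \tag{2}$$
*satisfy (1). The parameter is not removable: each gauge class contains only finitely many of the flat connections*
$$\Omega_\lambda=\tfrac12\begin{pmatrix}\omega^2&\omega^1-\omega^3\\ \omega^1+\omega^3&-\omega^2\end{pmatrix}.$$

3. *Suppose the equation is scalar of second order, or is a determined first-order system in two unknowns. Then there is a finite tuple of functions $w$ such that $w$ and the $\phi_j$ form a coordinate system on $\mathcal E$. The reciprocal transformation identifies local solutions of the equation with local solutions, modulo translations of $(\xi,\eta)$, of a system*
$$\varphi_{\xi\eta}=\sin\varphi,\qquad w_\xi=A(w,[\varphi]),\qquad w_\eta=B(w,[\varphi]). \tag{3}$$
*Here $[\varphi]$ is a finite jet of $\varphi$, and the last two equations are compatible by virtue of the first.*

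Part 3 is the precise sense in which sine-Gordon is the only example. For the short pulse equation $u_{xt}=u+\frac16(u^3)_{xx}$ one can take
$$\alpha=\sqrt{1+u_x^2}\,\big(dx+\tfrac12u^2dt\big),\qquad \beta=dt,\qquad \phi=\arctan u_x .$$
This recovers the known transformation to sine-Gordon [SS].

**Theorem C (existence).** *A pseudospherical structure has a finite-jet immersion on some nonempty open set if and only if one of the following holds on some nonempty open set.*

1. *$g=(d_Hr)^2+w(r)^2\theta^2$, where $r$ is a function, $\theta$ is a conservation law and $w''=w$. Equivalently, some nonzero total vector field is a Killing field of $g$.*
2. *Two independent characteristic total vector fields of unit length commute.*

*Rigid immersions require condition 1, and flexible immersions require condition 2.*

**Theorem D (applications).** *The following hold for every pseudospherical structure on the equations named.*

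1. *If an equation has fewer than two real characteristic directions, its finite-jet immersions are locally rigid on an open dense set. This includes elliptic systems and all evolution systems*
$$u_t=F(x,t,u,\dots,\partial_x^ku),\qquad k\ge2,\qquad \det\big(\partial F/\partial(\partial_x^ku)\big)\ne0 .$$
*For such an evolution system, suppose also that $f_{i1}=f_{i1}(x,t,u)$, with $u$-derivatives that do not all vanish. Then $a,b,c$ are universal.*

2. *The equations*
$$m_t+h(u)m_x+\gamma h'(u)u_xm=0,\qquad m=u-u_{xx},$$
*with $h'\ne0$ and a constant $\gamma\ne0,1$, have no flexible immersion. They include the Camassa–Holm, Degasperis–Procesi and Novikov equations, for which $(h,\gamma)=(u,2)$, $(u,3)$ and $(u^2,\frac32)$.*

3. *For a flexible immersion of $u_{xt}=F(x,t,u,u_x,u_t)$, the angle $\phi$ depends only on $x,t,u,u_x,u_t$ and satisfies $D_xD_t\phi=A(x)B(t)\sin\phi$.*

4. *An equation $u_{xt}=F(u,u_x)$ has a structure with a flexible immersion if and only if, on some open set and after a translation of $u$,*
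$$F=C\,\frac{\sin\varepsilon u}{\varepsilon}\sqrt{1-\kappa^2u_x^2}, \tag{4}$$
*with constants $C\neq0$ and $(\varepsilon,\kappa)\ne(0,0)$. For $\varepsilon=0$ the quotient means $u$.*

The equations (4) are sine-Gordon and its known modifications; see [KPZ] for first-order substitutions into Klein–Gordon equations. The new point is that the list is complete for structures and immersions of arbitrary order.

## 3. Two tools

### Symbols

Let $S_n$ be the space of homogeneous polynomials of degree $n$ in $\zeta$. Identify $Z=pD_x+qD_t$ with $p\zeta_x+q\zeta_t\in S_1$. For $n>k$, the fibres of $E_n\to E_{n-1}$ are affine spaces with cotangent space
$$M_n=S_n^{\,\ell}\big/\operatorname{span}\big(S_{n-k}\cdot\{\text{rows of }\sigma\}\big).$$

For $f$ of order $\le n$, let $\sigma_n(f)\in M_n$ be its differential along the fibre. It vanishes identically exactly when $f$ has order $\le n-1$. If $Z$ also has order $\le n$, then $Zf$ is affine on the fibres of $E_{n+1}\to E_n$, and
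$$\sigma_{n+1}(Zf)=Z\cdot\sigma_n(f). \tag{5}$$

**Lemma 2.** *There is $n_1>k$ with the following properties.*

*(a) If $Z$ is noncharacteristic and $n\ge n_1$, then $Z:M_n\to M_{n+1}$ is bijective.*

*(b) Let $N\ge n_1$, and let $Z$ be noncharacteristic of order $\le N$. If $Zf$ has order $\le N+1$, then $f$ has order $\le N$.*

*Proof.* Let $\zeta\ne0$ annihilate $Z$. Evaluation at $\zeta$ identifies $M_{n+1}/ZM_n$ with $\mathbb R^\ell$ modulo the rows of $\sigma(\zeta)$. So multiplication by a noncharacteristic $Z$ is surjective. By (H2), the numbers $\dim M_n=\dim E_n-\dim E_{n-1}$ are nonincreasing, hence eventually constant. This proves (a).

If $f$ has order $\le n$ with $n>N$, then (5) gives $Z\sigma_n(f)=0$. So $f$ has order $\le n-1$, and (b) follows by descent. ∎

### Relations among the $\phi_j$

Define universal functions $s_j$ by $X^{j-1}\sin\phi=s_j(\phi_0,\dots,\phi_{j-1})$. For $j\geq1$,
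$$Y\phi_j=s_j(\phi_0,\dots,\phi_{j-1}),\qquad X\phi_{-j}=s_j(\phi_0,\dots,\phi_{1-j}). \tag{6}$$

In independent variables $z_0,z_1,\dots$, write $\partial_j=\partial/\partial z_j$. Then $\partial_{j-1}s_j=\cos z_0$. Put $\mathsf Y=\sum_{j\ge1}s_j\partial_j$. On functions of $z_1,\dots,z_n$, the operator $\mathsf Y$ commutes with $\partial_n$.

The next lemma is a form of Lie's theorem that sine-Gordon is not integrable by Darboux's method; compare [ZS].

**Lemma 3.** *There are no $l\ge1$, constant $c$ and function $f(z_1,\dots,z_{l-1})$ such that $\mathsf Y(z_l-f)=c\cos z_0$ on a nonempty open set.*

*Proof.* Take an example with $l$ minimal. If $l=1$, then $\sin z_0=c\cos z_0$ on an interval, which is false.

For $l\ge2$, differentiation in $z_{l-1}$ gives $\mathsf Yh=\cos z_0$, where $h=\partial_{l-1}f$. So $h$ is not constant. Let $z_j$, $1\le j<l$, be the last variable on which it depends. Shrink the domain so that $I=\partial_jh\ne0$. Then $\mathsf YI=0$.

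If $I$ is constant, then $h/I$ is an example with $j$ in place of $l$. Otherwise let $z_i$, $i\le j$, be the last variable on which $I$ depends. A level set of $I$ is somewhere a graph $z_i=\tilde f(z_1,\dots,z_{i-1})$, and $\mathsf Y$ is tangent to it. Thus $\mathsf Y(z_i-\tilde f)$ vanishes on the graph. It does not involve $z_i$, so it vanishes on an open set. Both cases contradict minimality. ∎

**Lemma 4.** *Let $W$ be an inverse limit of manifolds under surjective submersions. Let $X,Y$ be commuting vector fields on $W$, and let $XY\phi=\sin\phi\ne0$. Suppose finitely many $d\phi_j$ are dependent throughout a nonempty open set. Then on a smaller nonempty open set there are $\mu\le0<\nu$ such that*
$$(\phi_\mu,\dots,\phi_{\nu-1})$$
*is a submersion under which $X$ and $Y$ project to vector fields. In particular, all the $\phi_j$ are functions of finitely many of them.*

*Proof.* Choose $\mu\le0\le\nu$, with $\nu-\mu$ minimal, such that $d\phi_\mu,\dots,d\phi_\nu$ are dependent throughout some nonempty open subset. Since $XY\phi\ne0$, we have $\mu<\nu$. Exchanging $X$ and $Y$ if necessary, assume $\nu\ge1$. By minimality we may shrink so that $d\phi_\mu,\dots,d\phi_{\nu-1}$ are independent and
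$$\phi_\nu=f(\phi_\mu,\dots,\phi_{\nu-1}).$$

Suppose $d\phi_{\mu-1},\dots,d\phi_{\nu-1}$ were independent at some point. Applying $Y$ would give the identity
$$s_\nu=\sum_{j=\mu}^{0}z_{j-1}\partial_jf+\sum_{j=1}^{\nu-1}s_j\partial_jf$$
in independent variables $z_{\mu-1},\dots,z_{\nu-1}$. Differentiating it in $z_{\mu-1},z_\mu,\dots,z_{-1}$ in turn gives $\partial_\mu f=\dots=\partial_0f=0$. Then $\mathsf Y(z_\nu-f)=0$, contrary to Lemma 3.

Hence $\phi_{\mu-1}$ is also locally a function of $\phi_\mu,\dots,\phi_{\nu-1}$. Together with (6), this proves the lemma. ∎

## 4. Proof of Theorem A

It suffices to show that every nonempty open set $V$ on which $X,Y,\phi$ are defined contains a nonempty open set on which the immersion is rigid or flexible.

**Case 1: finitely many $d\phi_j$ are dependent throughout a nonempty open subset of $V$.**

By Lemma 4, the fields $X,Y$ project to commuting fields $\bar X,\bar Y$ on an open set $Q\subset\mathbb R^{\nu-\mu}$, and $\phi$ is a function on $Q$. Shrink so that $\bar X,\bar Y$ span a distribution of constant rank.

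If this rank were less than $\dim Q$, the Frobenius theorem would give a first integral with nonzero differential. Its pullback would contradict (H3). So the rank equals $\dim Q$, which is therefore 1 or 2.

If $\dim Q=2$, choose coordinates with $\bar X=\partial_\xi$ and $\bar Y=\partial_\eta$. This is (R2). If $\dim Q=1$, straighten a nonvanishing one of the two fields. The other commutes with it, so it is a constant multiple of it. This is (R1).

**Case 2: every finite family of the $d\phi_j$ is independent on a dense subset of $V$.**

**Lemma 5.** *In Case 2, there are $n_2\ge n_1$ and a nonempty open set $O\subset E_{n_2}$ whose full preimage lies in $V$ and has the following properties.*

*(i) $X,Y$ have order $\le n_2$, and $Z=X+\tau Y$ is noncharacteristic for some constant $\tau\ne0$.*

*(ii) For $n\ge n_2$ there are integers $\mu(n)<0<\nu(n)$, with $\mu(n+1)=\mu(n)-1$ and $\nu(n+1)=\nu(n)+1$, such that $\phi_j$ has order $\le n$ whenever $\mu(n)\le j\le\nu(n)$.*

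*(iii) The symbols $\sigma_n^+=\sigma_n(\phi_{\nu(n)})$ and $\sigma_n^-=\sigma_n(\phi_{\mu(n)})$ are everywhere independent, and $Y\sigma_n^+=0=X\sigma_n^-$.*

*(iv) The $d\phi_j$ with $\mu(n_2)\le j\le\nu(n_2)$ are everywhere independent.*

We call such a preimage a *standard set*.

*Proof.* Shrink $V$ so that $X,Y,\phi$ have order $\le N$ for some $N\ge n_1$, and so that $Z=X+\tau Y$ is noncharacteristic for some constant $\tau\neq0$.

The functions $\phi_j$, $j\ge0$, cannot all have order $\le N$, because $E_N$ is finite-dimensional. Let $\phi_l$ be the first that does not. It has order $\le N+1$, and after shrinking $\sigma^+=\sigma_{N+1}(\phi_l)$ vanishes nowhere.

By (6), $Y\phi_l$ has order $\le N$. So $Y\sigma^+=0$ by (5). For $i\geq0$, the function $\phi_{l+i}$ has order $\le N+1+i$, and its symbol is
$$X^i\sigma^+=Z^i\sigma^+\ne0$$
by Lemma 2(a). This symbol is also killed by $Y$.

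Repeat the argument for negative indices, shrinking again. In each degree the two resulting symbols are independent, since otherwise $Z$ would kill them.

Finally, choose $n_2>N$ and an open set $O\subset E_{n_2}$ whose preimage lies in the shrunken $V$. Shrink $O$ to obtain (iv). ∎

On a standard set, for each $n>n_2$, the pair $(\phi_{\mu(n)},\phi_{\nu(n)})$ maps every fibre of $E_n\to E_{n-1}$ affinely onto $\mathbb R^2$. By (iv) and induction,
$$\Phi_n=(\phi_{\mu(n)},\dots,\phi_{\nu(n)})$$
is a submersion for all $n\ge n_2$.

Let $O'\subset E_n$ be open and lie over $O$. By the surjectivity on fibres, the image of its preimage under $(\phi_j)_{j\in\mathbb Z}$ is the full cylinder over the open set $\Phi_n(O')$. So the immersion is flexible on a standard set. This proves Theorem A. ∎

## 5. Proof of Theorem B

Every nonempty open subset of $V$ is in Case 2, so the standard sets have dense union in $V$. On a standard set, $X$ and $Y$ are characteristic by Lemma 5(iii) and Lemma 2(a). Being characteristic is a closed condition, so this holds on all of $V$. We now work on a standard set.

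**Part 1.** We use the classical conservation laws of sine-Gordon [DB]. For each $j\ge1$ there are
$$P_j=\phi_j^2+(\text{a polynomial in }\phi_1,\dots,\phi_{j-1}),\qquad Q_j=Q_j(\phi_0,\dots,\phi_{j-1}),$$
such that $YP_j=XQ_j$ follows formally from $XY\phi=\sin\phi$. The first densities are $\phi_1^2$ and $\phi_2^2-\frac14\phi_1^4$. Thus $\kappa_j=P_j\alpha+Q_j\beta$ is a conservation law on $\mathcal E$.

Suppose that on some open set
$$\kappa_j+\sum_{i<j}c_i\kappa_i=d_Hf,\qquad j=\nu(n),\quad n>n_2 .$$
Then $Zf$ has order $\le n$, so $f$ has order $\le n-1$ by Lemma 2(b). Hence $Xf$ is affine on the fibres of $E_n\to E_{n-1}$. But on these fibres $Xf$ equals $\phi_j^2$ plus a constant, and $\phi_j$ is a nonconstant affine function. This is a contradiction. So the $\kappa_j$ with $j>\nu(n_2)$ are independent modulo exact forms.

**Part 2.** The forms (2) satisfy (1) because $\alpha,\beta$ are closed and $XY\phi=\sin\phi$. We have
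$$\Omega_\lambda(X)=\lambda H+\phi_1R,\qquad H=\tfrac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad R=\tfrac12\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

Let $\lambda_1,\dots,\lambda_L>0$ be distinct. Suppose that on some open set there are $SL_2(\mathbb R)$-valued functions $G_i$ with
$$d_HG_i=\Omega_{\lambda_i}G_i-G_i\Omega_{\lambda_0}.$$
We will bound $L$. Since $\Omega_\lambda$ has order $\le n_2$, repeated use of Lemma 2(b) shows that each $G_i$ has order $\le n_2$.

Adjoin a variable $\Psi_0\in SL_2$, and extend $X$ by $X\Psi_0=\Omega_{\lambda_0}(X)\Psi_0$. Then $\Psi_i=G_i\Psi_0$ satisfies $X\Psi_i=(\lambda_iH+\phi_1R)\Psi_i$.

Put $\nu=\nu(n_2)$. The map $T=(\Psi_1,\dots,\Psi_L,\phi_1,\dots,\phi_\nu)$ factors locally through $E_{n_2}\times SL_2$. On a small open set where it has constant rank, its image is a submanifold
$$W\subset SL_2^L\times\mathbb R^\nu,\qquad \dim W\le\dim E_{n_2}+3.$$
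Let $\mathsf H,\mathsf R$ be the right-invariant vector fields on $SL_2^L$ defined by $(\lambda_iH)_i$ and $(R,\dots,R)$. Then
$$T_*X=\phi_{\nu+1}\partial_\nu+X_0,\qquad X_0=\mathsf H+z_1\mathsf R+\sum_{j<\nu}z_{j+1}\partial_j .$$

By Lemma 5(iii), $\phi_{\nu+1}$ can be varied while $T$ is fixed. So $\partial_\nu$ and $X_0$ are both tangent to $W$. Taking brackets with $X_0$ shows that $\partial_{\nu-1},\dots,\partial_1,\mathsf R$ are tangent to $W$, and hence so is $\mathsf H$.

We have $\operatorname{ad}_H^2R=R$, and the $\lambda_i^2$ are distinct. By the Vandermonde determinant, the Lie algebra generated by $\mathsf H,\mathsf R$ contains $R$ in each factor separately. It then contains $[H,R]$ in each factor, so it equals $\mathfrak{sl}_2^L$. Therefore $3L\le\dim E_{n_2}+3$.

**Part 3.** For these equations $\dim M_n=2$. Shrinking $O$, complete the functions in Lemma 5(iv) to a coordinate system on $O$ by functions $w$. For $n>n_2$, the pair $(\phi_{\mu(n)},\phi_{\nu(n)})$ is an affine coordinate system on the fibres of $E_n\to E_{n-1}$. So $w$ and the $\phi_j$ are coordinates on the standard set.

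Put $A=Xw$ and $B=Yw$. The identity $[X,Y]w=0$ is the compatibility condition in (3). A solution $u$ gives a solution of (3) by integrating $d\xi=\alpha$ and $d\eta=\beta$.

Conversely, a solution of (3) defines a map from the $(\xi,\eta)$-plane to $\mathcal E$ that sends $\partial_\xi,\partial_\eta$ to $X,Y$. Its image projects locally diffeomorphically to the $(x,t)$-plane and is tangent to $D_x,D_t$. It is therefore the prolonged graph of a solution $u$. The two constructions are inverse to each other, up to translations of $(\xi,\eta)$. ∎

## 6. Proof of Theorem C

Let $e_1,e_2$ be dual to $\omega^1,\omega^2$. A total vector field $K=z^1e_1+z^2e_2$ is Killing when $\nabla K=z^3J$ for some function $z^3$. This equation and its integrability condition form the system
$$d_Hz^1=z^2\omega^3-z^3\omega^2,\qquad d_Hz^2=z^3\omega^1-z^1\omega^3,\qquad d_Hz^3=z^2\omega^1-z^1\omega^2. \tag{7}$$

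**The two forms of condition 1 are equivalent.** Suppose $K\neq0$ is Killing. Rotate the frame so that $z^2=0$ and $z^1=w>0$, and put $\dot w=-z^3$. Then (7) becomes
$$d_H(w\pm\dot w)=\pm(w\pm\dot w)\,\omega^2,\qquad w\,\omega^3=-\dot w\,\omega^1 .$$
Locally one of $w\pm\dot w$ is nonzero. Taking its logarithm gives a function $r$ with $\omega^2=d_Hr$. By (H3), both functions $e^{\mp r}(w\pm\dot w)$ are constant. Hence $w=w(r)$, $\dot w=w'$ and $w''=w$. The first equation of (1) now says that $\theta=\omega^1/w$ is closed. Thus
$$\omega^1=w(r)\,\theta,\qquad\omega^2=d_Hr,\qquad\omega^3=-w'(r)\,\theta. \tag{8}$$
Conversely, for the forms (8), the triple $z=(w,0,-w')$ solves (7).

**Necessity.** Apply Theorem A. In case (R1), the field $K=c_2X-c_1Y$ commutes with $X,Y$ and kills $\phi$, so it is Killing. In case (R2), the three-dimensional space of local Killing fields of $\Sigma$ lifts through $(\xi,\eta)$. So rigid immersions give condition 1. Flexible immersions give condition 2, by Theorem B.

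**Sufficiency.** Condition 2 gives an immersion by Lemma 1. Given (8), choose locally a constant $L>w'(r)^2$ and put
$$a=\frac{\sqrt{L-w'(r)^2}}{w(r)},\qquad b=0,\qquad c=-\frac1a .$$
Then $ac-b^2=-1$. The Codazzi equations
$$d_H(a\omega^1)=\omega^3\wedge c\,\omega^2,\qquad d_H(c\,\omega^2)=a\omega^1\wedge\omega^3$$
follow from $w''=w$ and $d_H\theta=0$. All the resulting surfaces lie on one surface of revolution. ∎

Both conditions involve only jets of an order known in advance. Condition 2 is a direct computation with $g$ and the symbol. For condition 1, if the $\omega^i$ have order $\le N$ with $N\ge n_1$, then so does every solution of the linear system (7), by Lemma 2(b).

**Example.** In (8) take $\theta=u\,dx+(u_{xx}+3u^2)\,dt$, $r=u$ and $w=e^r$. Where $\theta\wedge d_Hu\ne0$, the equations (1) are equivalent to the KdV equation. The coefficient $a=\sqrt{Le^{-2u}-1}$ depends on $u$, but every solution parametrizes a piece of the pseudosphere.

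## 7. Proof of Theorem D

### Part 1

The first statement follows from Theorems A and B. For the evolution systems considered, $\det\sigma$ is a nonzero multiple of $\zeta_x^{k\ell}$, so $D_x$ is the only characteristic direction.

Now assume $f_{i1}=f_{i1}(x,t,u)$, and use the coordinates $x,t,\partial_x^ju$ on $\mathcal E$. Let $z$ solve (7). The $dx$-component of (7) expresses $D_xz$ in terms of $z,x,t,u$. Considering the highest derivative of $u$ that occurs in $z$ shows that $z=z(x,t)$.

Differentiating this component with respect to $u$ shows that every $u$-derivative of $(f_{11},f_{21},f_{31})$ is parallel to $z$. One of these derivatives is nonzero. In case (R2) the values of $z$ at a point would fill $\mathbb R^3$, so (R2) is impossible.

In case (R1), the field $K=c_2X-c_1Y$ has frame components depending only on $x,t$. Since
$$|K|^2=c_1^2+c_2^2-2c_1c_2\cos\phi,$$
the angle $\phi$ depends only on $x,t$. The angles from $K$ to $X$ and $Y$ are determined by $\phi$. Hence $a,b,c$ depend only on $x,t$ on a dense open set, and by continuity everywhere. ∎

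This quickly recovers the exceptional family of [KKT1, KKT3]. If $f_{21}=\eta$, then $z^2=0$. If also the $f_{ij}$ do not involve $x,t$, then (7) forces $\omega^3=\pm\omega^1$ and makes the coefficients of $\omega^2$ constant.

### A lemma on characteristic integrals

**Lemma 6.** *Consider a scalar equation and a standard set on which $Y$ is a simple factor of the symbol. Then every locally defined function $I$ with $YI=0$ has order $\le n_2$.*

*Proof.* Write $\sigma=Y\sigma'$. The kernel of $Y$ on $M_n$ is $\sigma'S_{n-k+1}/\sigma S_{n-k}$. It is one-dimensional, so it is spanned by $\sigma_n^+$. Since $Y$ does not divide $\sigma'$, multiplication by $Y$ is injective on
$$M_n/\mathbb R\sigma_n^+=S_n/\sigma'S_{n-k+1}. \tag{9}$$

Suppose that on some open set $I$ has order $\le n$ and $\sigma_n(I)\ne0$, where $n>n_2$. By (5), $\sigma_{n+j}(X^jI)$ is a nonzero multiple of $\sigma^+_{n+j}$ for every $j\ge0$. Replacing $I$ by some $X^jI$, we may assume that $I$ is defined on the full preimage of an open subset of $E_n$.

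Fix a value $I_0$ of $I$, and put
$$W=\{I=I_0,\ XI=0,\ X^2I=0,\ \dots\}.$$
This is a nonempty inverse limit of submanifolds $W_l\subset E_l$, $l\ge n$. The maps $W_l\to W_{l-1}$ are surjective submersions whose affine fibres have cotangent space $M_l/\mathbb R\sigma_l^+$. Both $X$ and $Y$ are tangent to $W$.

By the injectivity on (9), the proof of Lemma 2(b) applies to $Y$ on $W$. Induction using (6) shows that every $\phi_j|_W$ with $j\ge0$ has order $\le n$. So finitely many of their differentials are everywhere dependent. By Lemma 4, all the $\phi_j|_W$, $j\in\mathbb Z$, have bounded order on some open subset of $W$.

But for every $l>n$, the symbol $\sigma_l^-$ is everywhere nonzero in $M_l/\mathbb R\sigma_l^+$. This is a contradiction. ∎

### Part 2

Suppose there is a flexible immersion, and take a standard set on which $m\ne0$. The symbol is a multiple of $\zeta_x^2(\zeta_t+h\zeta_x)$. The characteristic fields
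$$X_0=|m|^{-1/\gamma}D_x,\qquad Y_0=D_t+hD_x$$
commute. By Theorem B we may write $X=AX_0$ and $Y=BY_0$. Then $[X,Y]=0$ gives $Y_0A=0=X_0B$.

The functions
$$x,\quad t,\quad Y_0^ju,\quad Y_0^ju_x,\quad y_j=X_0^j\log|m|\qquad(j\ge0)$$
are coordinates on $\mathcal E$, as their symbols show. For $p\ge-1$, let $\mathcal G_p$ consist of the functions not involving $y_{p+1},y_{p+2},\dots$. Write $\partial_p=\partial/\partial y_p$.

We have $D_xu_x=u-m$, $[D_x,Y_0]=h'u_xD_x$ and $Y_0m=-\gamma h'u_xm$. By induction, $D_x$ maps $\mathcal G_{-1}$ into $\mathcal G_{-1}+m\,\mathcal G_{-1}$. So for $f\in\mathcal G_{-1}$,
$$X_0f=R_1e^{-y_0/\gamma}+R_2e^{(1-1/\gamma)y_0},\qquad R_1,R_2\in\mathcal G_{-1}. \tag{10}$$
It follows that $Y_0y_j=-\gamma X_0^j(h'u_x)\in\mathcal G_{j-1}$. Thus for $f\in\mathcal G_p$ with $p\ge0$,
$$X_0f-y_{p+1}\partial_pf\in\mathcal G_p,\qquad \partial_pY_0f=Y_0\partial_pf .$$

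Suppose $Y_0I=0$. Lemma 6 bounds the orders of all the $X_0^jI$, so $I\in\mathcal G_{-1}$. The field $Y_0$ shifts the coordinates $Y_0^ju$ and $Y_0^ju_x$, so $I=I(x,t)$. Then $I_t+h(u)I_x=0$, so $I$ is constant.

In particular $A$ is constant. Also $B\in\mathcal G_{-1}$, and
$$\sin\phi=AB\,X_0Y_0\phi .$$
Let $\phi\in\mathcal G_p$ with $p\geq0$, and put $\rho=\partial_p\phi$. Differentiating in $y_{p+1}$ gives $Y_0\rho=0$. So $\rho$ is constant and $Y_0\phi\in\mathcal G_{p-1}$. If $p\ge1$, then $\sin\phi$ is affine in $y_p$, which forces $\rho=0$.

Descending, we reach $\phi=\rho y_0+R$, with $\rho$ constant and $R,\,Y_0\phi\in\mathcal G_{-1}$. By (10), the function $\sin(\rho y_0+R)$ of $y_0$ is a combination of two exponentials with nonzero real exponents. This forces $\sin\phi=0$, a contradiction. ∎

### Part 3

It suffices to work on standard sets. Use the coordinates $x,t,u$, $u_j=\partial_x^ju$ and $\bar u_j=\partial_t^ju$. By Theorem B we may take $\alpha=A\,dx$ and $\beta=B\,dt$, with $D_tA=0=D_xB$.

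Let $\mathcal F_p$ consist of the functions not involving $u_{p+1},u_{p+2},\dots$. Now write $\partial_p=\partial/\partial u_p$. For $f\in\mathcal F_p$ with $p\ge1$, we have $D_tf\in\mathcal F_p$ and
$$D_xf-u_{p+1}\partial_pf\in\mathcal F_p,\qquad \partial_pD_tf=(D_t+F_{u_1})\,\partial_pf. \tag{11}$$

Suppose $D_tI=0$. Lemma 6 bounds the orders of all the $D_x^jI$, so $I\in\mathcal F_0$. Then $D_tI=0$ gives $I=I(x)$. Hence $A=A(x)$, and by symmetry $B=B(t)$. With $C=AB$,
$$D_xD_t\phi=C\sin\phi. \tag{12}$$

Let $\phi\in\mathcal F_p$, with $p\ge1$ and $\rho=\partial_p\phi\ne0$. Differentiating (12) in $u_{p+1}$ gives
$$(D_t+F_{u_1})\rho=0,\qquad\text{that is,}\qquad \partial_pD_t\phi=0. \tag{13}$$

Suppose that $p\ge2$, or that $p=1$ and $F_{u_1}\equiv0$. Then $\rho'=\partial_p\rho$ satisfies $(D_t+2F_{u_1})\rho'=0$. So $D_t(\rho'/\rho^2)=0$, and $\rho'/\rho^2$ is a function of $x$.

Moreover $D_t\phi\in\mathcal F_{p-1}$, so the left side of (12) is affine in $u_p$. Therefore
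$$0=\partial_p^2\sin\phi=\rho'\cos\phi-\rho^2\sin\phi .$$
This makes $\phi$ a function of $x$, contradicting $\rho\neq0$.

Thus $\phi$ involves no $u_j$ with $j\ge2$, and it does not involve $u_x$ unless $F$ does. The symmetric statements hold for $t$-derivatives. ∎

### Part 4

Write $v=u_x$. By the last paragraph, $\phi=\phi(x,t,u,v)$. The function
$$D_t\phi=\phi_uu_t+\phi_t+\phi_vF$$
is independent of $v$, by (13), or trivially if $\phi_v\equiv0$. The coefficient of $u_t$ in (12) then gives $D_x\phi_u=0$. Hence
$$\phi=\varepsilon(t)\,u+\vartheta(x,t,v),$$
and $f=\vartheta_t+\vartheta_vF$ is independent of $v$. Equation (12) and its $u$-derivative are
$$f_x+(f_u+\varepsilon')v+\varepsilon F=C\sin(\varepsilon u+\vartheta), \tag{14}$$
$$f_{xu}+f_{uu}v+\varepsilon F_u=C\varepsilon\cos(\varepsilon u+\vartheta). \tag{15}$$
By flexibility, $\phi$ is not a function of $x,t$ alone. After shrinking, there are three cases.

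**(a) $\vartheta_v\equiv0$ and $\varepsilon\ne0$.** Here $f_u=0$, so $F_u=C\cos(\varepsilon u+\vartheta)$. Since $F$ does not involve $x,t$, the quantities $\varepsilon,C,\vartheta$ are constant. Then (14) gives (4) with $\kappa=0$.

**(b) $\varepsilon\equiv0$ and $\vartheta_v\ne0$.** By (15), $f=q(t)u+l(x,t)$. By (14), $C\sin\vartheta=qv+l_x$. Hence $q=C\vartheta_v\cos\vartheta$, which we may assume nonzero, and
$$F_u=q/\vartheta_v=C\cos\vartheta,\qquad F_u^2=C^2-(qv+l_x)^2 .$$
So $q,l_x,C$ are constant and $\vartheta=\vartheta(v)$. Then $f=\vartheta_vF$ does not involve $x,t$, so $l$ is constant. After translating $u$ we have $F=Cu\cos\vartheta$, with $\sin\vartheta=(q/C)v$. This is (4) with $\varepsilon=0$.

**(c) $\varepsilon\vartheta_v\ne0$.** We have $f_u=\vartheta_vF_u$, and by (15) we may assume $F_u\ne0$. Separating variables gives
$$f_u=q(x,t)h(u),\qquad F_u=h(u)G(v),\qquad G=q/\vartheta_v .$$
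Equation (15) becomes
$$(q_x+\varepsilon G)h+qv\,h'=C\varepsilon\cos(\varepsilon u+\vartheta).$$
As $v$ varies, the right side spans the same space of functions of $u$ as $\cos\varepsilon u$ and $\sin\varepsilon u$. This space must equal $\operatorname{span}(h,h')$. So $\varepsilon$ is constant, and after rescaling $h$ and translating $u$ we have $h=\cos\varepsilon u$.

Comparing coefficients of $\sin\varepsilon u$ gives $qv=C\sin\vartheta$. Differentiating in $v$ gives $G=C\cos\vartheta$, so $G^2=C^2-q^2v^2$. Thus $C,q$ are constant, $\vartheta=\vartheta(v)$ and $f_x=0$. Now (14) gives $\varepsilon F=C\cos\vartheta\,\sin\varepsilon u$, which is (4).

**Converse.** For the equation (4), put $\phi=\varepsilon u+\arcsin(\kappa u_x)$. Then
$$D_t\phi=\varepsilon u_t+\kappa C\,\frac{\sin\varepsilon u}{\varepsilon},\qquad D_xD_t\phi=C\sin\phi .$$
Take $\alpha=C\,dx$ and $\beta=dt$. Where $0<\phi<\pi$, the forms (2) with $\lambda=1$ define a pseudospherical structure, and Lemma 1 gives a finite-jet immersion.

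If this immersion were rigid on an open set, (H3) would make $s$, or $\xi$ and $\eta$, functions of $x,t$. Then $\phi$ would be a function of $x,t$, which it is not. By Theorem A the immersion is locally flexible on a dense open set. ∎
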